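\documentclass[twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\ul}{\underline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\title{A short proof of the castling formula for $b$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the formula of Shintani and L\H{o}rincz that compares the $b$-functions, of one or several variables, of two semi-invariants related by a castling transform. At non-negative integers a $b$-function is a ratio of two squared norms, and castling rescales norms by an explicit factor. We find this factor by applying two commuting differential operators to a power of a determinant, once in each order. The formula for semi-invariants of quivers follows.
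\end{abstract}

\section*{Introduction}

Castling transforms are one of the basic means of computing $b$-functions of semi-invariants. Their effect on the $b$-function was found by Shintani (see \cite{kimu}) and studied further in \cite{saoc}, for prehomogeneous vector spaces satisfying a regularity condition. L\H{o}rincz \cite{lor} proved the formula for all semi-invariants of multiplicity-free weight, and used it to compute the $b$-functions of Dynkin quivers. The purpose of this note is to give a simpler proof of his theorem, in the same generality.

The idea is the following. Split a generic square matrix into two blocks $X$ and $Y$, with $r_1$ and $r_2$ columns, and put $\Delta=\det(X|Y)$. Let $P(X)$ be a form of degree $k$ in the maximal minors of $X$, and let $P'(Y)$ be its castling transform. The chain rule gives
$$P(\partial_X)\,\Delta^k=\gamma_{r_1}(k)\,P'(Y),\qquad P'(\partial_Y)\,\Delta^k=\gamma_{r_2}(k)\,P(X),$$
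with positive constants $\gamma_r(k)$ independent of $P$. Derivatives in $X$ commute with derivatives in $Y$, and therefore
$$\gamma_{r_2}(k)\,\|P\|^2=\gamma_{r_1}(k)\,\|P'\|^2,\qquad\text{where } \|P\|^2=\overline{P}(\partial)P.$$
Since $b_f(s)=\|f^{s+1}\|^2/\|f^s\|^2$ for $s\in\N$, this is the castling formula.

In Section \ref{sec:b}, we recall the standard facts on $b$-functions that we need. Their proofs are short and are included.

In Section \ref{sec:cast}, we prove the castling formula (Theorems \ref{thm:castle} and \ref{thm:multi}, which are \cite[Theorems 2.1 and 2.2]{lor}), and compare the argument with the earlier ones.

In Section \ref{sec:quiv}, we deduce the formula for the Coxeter transformation of a quiver \cite[Theorem 4.1]{lor}, on which the computations in that paper rest.

\begin{notation}
We work over $\C$, and $\N=\{0,1,2,\dots\}$. For $r\in\N$ and $\ul d,\ul m\in\N^l$ we put, following \cite{lor},
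$$[s]^{\ul d}_r=\prod_{i=1}^{r}\ \prod_{j=0}^{\ul d\cdot\ul m-1}(\ul d\cdot\ul s+i+j)\ \in\C[s_1,\dots,s_l].$$
The tuple $\ul m$ is always fixed by the context. When $l=1$ and $m=1$, we write $[s]^d_r$. For a tuple of polynomials, $\ul f^{\,\ul s}$ means $f_1^{s_1}\cdots f_l^{s_l}$. We write $\overline{F}$ for the polynomial obtained by conjugating the coefficients of $F$, and $g^{-t}$ for the inverse transpose of a matrix $g$. The determinant of the empty matrix is $1$.
\end{notation}

\section{$b$-functions and norms}
\label{sec:b}

Nothing in this section is new; see \cite{saki,gyoja,preh} and \cite[Chapter 6]{igusabook}.

Let $U$ be a rational representation of a connected reductive group $H$. Then $H$ acts on $\C[U]$ by $(h\cdot f)(u)=f(h^{-1}u)$, and on the Weyl algebra $D$ of $U$ by conjugation. A polynomial or an operator $f$ has \emph{weight} $\sigma$ if $h\cdot f=\sigma(h)f$ for all $h\in H$. A non-zero polynomial that has a weight is a \emph{semi-invariant}. A tuple $\ul f=(f_1,\dots,f_l)$ of semi-invariants has \emph{multiplicity-free weight} if, for each $\ul s\in\N^l$, every polynomial with the same weight as $\ul f^{\,\ul s}$ is a scalar multiple of $\ul f^{\,\ul s}$.

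Fix a maximal compact subgroup $K\subset H$, which is Zariski dense, and coordinates $u_i$ on $U$ in which $K$ acts by unitary matrices. Fischer's inner product \cite{fischer} on $\C[U]$ is
$$(F_1,F_2)=\big(\overline{F_2}(\partial)F_1\big)(0).$$
The monomials are orthogonal for it, and $\|u^\alpha\|^2=\alpha!$. The adjoint of multiplication by $F$ is $\overline{F}(\partial)$, so each $L\in D$ has an adjoint $L^\dagger\in D$. The inner product is $K$-invariant, and characters have modulus $1$ on $K$. Hence, if $L$ has weight $\sigma$, then $L^\dagger$ has weight $\sigma^{-1}$. In particular, the dual $f^*$ of a semi-invariant $f$ can be taken to be $\overline{f}$, and we always make this choice.

\begin{lemma}\label{lem:ratio}
Let $\ul f$ have multiplicity-free weight, and fix $\ul m\in\N^l$. There is a polynomial $b_{\ul f}(\ul s)$, called the $b$-function of $\ul f$, such that
\begin{equation}\label{eq:def}
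\overline{\ul f^{\,\ul m}}(\partial)\,\ul f^{\,\ul s+\ul m}=b_{\ul f}(\ul s)\,\ul f^{\,\ul s}.
\end{equation}
For all $\ul s\in\N^l$ it satisfies
\begin{equation}\label{eq:ratio}
b_{\ul f}(\ul s)=\|\ul f^{\,\ul s+\ul m}\|^2\big/\|\ul f^{\,\ul s}\|^2.
\end{equation}
\end{lemma}

\begin{proof}
For $\ul s\in\N^l$, the left side of \eqref{eq:def} has the weight of $\ul f^{\,\ul s}$, so its quotient by $\ul f^{\,\ul s}$ is a scalar. By the Leibniz rule, this quotient is a polynomial in $\ul s$. Taking the inner product of \eqref{eq:def} with $\ul f^{\,\ul s}$ gives \eqref{eq:ratio}.
\end{proof}

For a single semi-invariant $f$ we take $m=1$ and write $b_f(s)$. The \emph{Bernstein--Sato polynomial} of $f$ is the monic generator of the ideal of those $B(s)\in\C[s]$ for which $L(s)f^{s+1}=B(s)f^s$ with some $L(s)\in D[s]$. The next result serves only to reconcile the two notions.

\begin{theorem}[{\cite[Corollary 2.5.10]{gyoja}}]\label{thm:gyoja}
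If $f$ has multiplicity-free weight $\sigma$, then $b_f(s)$ is a non-zero scalar multiple of the Bernstein--Sato polynomial of $f$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:ratio}, $b_f$ is a non-zero element of the ideal. Suppose that $L(s)f^{s+1}=B(s)f^s$. The equation persists when $L(s)$ is replaced by the average of $\sigma(h)\,h\cdot L(s)$ over $h\in K$, so we may assume that $L(s)$ has weight $\sigma^{-1}$. For $s\in\N$ we then have $L(s)^\dagger f^s=q(s)f^{s+1}$, with $q$ a polynomial, as in the previous proof. Thus
$$B(s)\|f^s\|^2=\big(f^{s+1},L(s)^\dagger f^s\big)=\overline{q}(s)\|f^{s+1}\|^2,$$
and $B=\overline{q}\,b_f$ by \eqref{eq:ratio}.
\end{proof}

\section{$b$-functions of castling transforms}
\label{sec:cast}

Let $(\pi,V)$ and $(\rho,W)$ be rational representations of a connected reductive group $G$, and let $\dim V=n=r_1+r_2$ with $r_1,r_2\in\N$. Choose bases of $V$ and $W$ in which a maximal compact subgroup of $G$ acts by unitary matrices. Let $X$ and $Y$ be matrices of sizes $n\times r_1$ and $n\times r_2$, and let $w\in W$. The pairs $(X,w)$ form a representation $R_1$ of $G\times\GL_{r_1}$, and the pairs $(Y,w)$ form a representation $R_2$ of $G\times\GL_{r_2}$, by
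$$(h,g)(X,w)=\big(\pi(h)^{-t}Xg^t,\rho(h)w\big),\qquad (h,g)(Y,w)=\big(\pi(h)Yg^{-1},\rho(h)w\big).$$
These are \emph{castling transforms} of each other \cite{saki,kac}. On both of them, the coordinates are of the kind required in Section \ref{sec:b}.

We recall how polynomials on $R_1$ and $R_2$ are matched. For $k\in\N$, let $A_k$ be the space of polynomials $P(X)$ such that
$$P(XT)=P(X)\det(T)^k\quad\text{for all $r_1\times r_1$ matrices $T$.}$$
They are homogeneous of degree $r_1k$. Define the space $A_k'$ of polynomials in $Y$ in the same way. Every semi-invariant on $R_1$ lies in some $A_d\otimes\C[W]$, where $d$ is the absolute value of its $\GL_{r_1}$-weight, and similarly for $R_2$.

Call $(X_0,Y_0)$ a \emph{complementary pair} if there is $g\in\SL_n$ with $g=(X_0|\ast)$ and $g^{-t}=(\ast|Y_0)$. We say that $P\in A_k$ and $P'\in A'_k$ \emph{correspond} if
$$P(X_0)=P'(Y_0)\quad\text{for all complementary pairs }(X_0,Y_0).$$
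Any $X$ or $Y$ of full rank belongs to such a pair after a column is rescaled, so each of $P,P'$ determines the other. The same definition applies to $A_k\otimes\C[W]$ and $A_k'\otimes\C[W]$, with $w$ as a parameter, and it is clearly compatible with products. This is the usual castling correspondence (see Remark \ref{rem:same}). For $r_2=0$, it matches $\det(X)^kF(w)$ with $F(w)$.

\begin{theorem}\label{thm:castle}
Let $f\in A_d\otimes\C[W]$ and $f'\in A'_d\otimes\C[W]$ be corresponding semi-invariants of multiplicity-free weights. Then
$$b_f(s)\cdot[s]^d_{r_2}=b_{f'}(s)\cdot[s]^d_{r_1}.$$
\end{theorem}

This is the case $l=1$, $m=1$ of the following statement.

\begin{theorem}\label{thm:multi}
For $i=1,\dots,l$, let $f_i\in A_{d_i}\otimes\C[W]$ and $f_i'\in A'_{d_i}\otimes\C[W]$ be corresponding semi-invariants, such that $\ul f$ and $\ul f'$ have multiplicity-free weights. Then for every $\ul m\in\N^l$,
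$$b_{\ul f}(\ul s)\cdot[s]^{\ul d}_{r_2}=b_{\ul f'}(\ul s)\cdot[s]^{\ul d}_{r_1}.$$
\end{theorem}

With our normalization both equalities are exact. With another one, such as monic Bernstein--Sato polynomials, they hold up to a non-zero constant.

The proof in \cite{lor}, which follows the sketch in \cite[Theorem 7.51]{preh} and is used again in \cite{holo}, compares the action of differential operators on the two Grassmannian cones. It relies on the First Fundamental Theorem for $\SL$, the irreducibility of $A_k$, the Littlewood--Richardson rule, Schur's lemma and Cayley's identity. Analogous formulas for $p$-adic and motivic zeta functions are obtained by integration in \cite{igusa,loeser}. The proof below uses none of these tools.

Put $\Delta=\det(X|Y)$. For a generic $r\times r$ matrix $T$, put
$$\gamma_r(k)=\|\det(T)^k\|^2=\det(\partial_T)^k\det(T)^k>0.$$

\begin{lemma}\label{lem:key}
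The correspondence $P\leftrightarrow P'$ is a bijection between $A_k$ and $A_k'$, and
\begin{equation}\label{eq:key}
P(\partial_X)\,\Delta^k=\gamma_{r_1}(k)\,P'(Y),\qquad P'(\partial_Y)\,\Delta^k=\gamma_{r_2}(k)\,P(X).
\end{equation}
Consequently,
\begin{equation}\label{eq:norm}
\gamma_{r_2}(k)\,\|P\|^2=\gamma_{r_1}(k)\,\|P'\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Take a complementary pair $(X_0,Y_0)$, given by $g\in\SL_n$. We have
$$g^t(X|Y_0)=\begin{pmatrix}X_0^tX&0\\ \ast&I\end{pmatrix},\qquad g^{-1}(X_0|Y)=\begin{pmatrix}I&\ast\\0&Y_0^tY\end{pmatrix},$$
and so
\begin{equation}\label{eq:delta}
\Delta(X,Y_0)=\det(X_0^tX),\qquad \Delta(X_0,Y)=\det(Y_0^tY).
\end{equation}
On functions of $T=X_0^tX$, the chain rule reads $\partial_X=X_0\,\partial_T$. Hence, for $P\in A_k$,
$$P(\partial_X)\,\Delta(X,Y_0)^k=P(X_0\,\partial_T)\det(T)^k=P(X_0)\det(\partial_T)^k\det(T)^k=\gamma_{r_1}(k)P(X_0).$$
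The polynomial $P(\partial_X)\Delta^k$ has degree $0$ in $X$, and it lies in $A_k'$ because $\Delta(X,YS)=\Delta(X,Y)\det S$. By the last computation, it corresponds to $\gamma_{r_1}(k)P$. In the same way, the second equation in \eqref{eq:delta} shows that $P'(\partial_Y)\Delta^k$ lies in $A_k$ and corresponds to $\gamma_{r_2}(k)P'$, for any $P'\in A'_k$. This gives the bijection and \eqref{eq:key}.

As $\Delta$ has real coefficients, we may conjugate the first equation in \eqref{eq:key}. Therefore
$$\gamma_{r_2}(k)\|P\|^2=\overline{P}(\partial_X)\,P'(\partial_Y)\,\Delta^k=P'(\partial_Y)\,\overline{P}(\partial_X)\,\Delta^k=\gamma_{r_1}(k)\|P'\|^2.\qedhere$$
\end{proof}

The value of $\gamma_r(k)$ is known from Cayley's identity, but the lemma also determines it.

\begin{corollary}\label{cor:gamma}
We have $\gamma_r(k)=\prod_{i=1}^r i(i+1)\cdots(i+k-1)$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:key} with $r_1=1$ and $r_2=r-1$. Then $X$ is a column $x$, the monomials $x^\alpha$ of degree $k$ form a basis of $A_k$, and $\gamma_1(k)=k!$. By Taylor's formula and \eqref{eq:key},
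$$\Delta^k=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,x^\alpha\,(x^\alpha)'.$$
The $\binom{r+k-1}{k}$ terms are orthogonal. By \eqref{eq:norm} we have $\|(x^\alpha)'\|^2=\gamma_{r-1}(k)\,\alpha!/k!$, so each term has squared norm $k!\,\gamma_{r-1}(k)$. Thus $\gamma_r(k)=r(r+1)\cdots(r+k-1)\,\gamma_{r-1}(k)$, and $\gamma_0(k)=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:castle} and \ref{thm:multi}]
Let $\ul s\in\N^l$. Write $\ul f^{\,\ul s}=\sum_\alpha P_\alpha w^\alpha$ with $P_\alpha\in A_{\ul d\cdot\ul s}$, so that $(\ul f')^{\ul s}=\sum_\alpha P'_\alpha w^\alpha$. Multiplying \eqref{eq:norm} for $P_\alpha$ by $\alpha!$ and summing over $\alpha$, we get
$$\gamma_{r_2}(\ul d\cdot\ul s)\,\|\ul f^{\,\ul s}\|^2=\gamma_{r_1}(\ul d\cdot\ul s)\,\|(\ul f')^{\ul s}\|^2.$$
Divide this equation for $\ul s+\ul m$ by the equation for $\ul s$. The quotients of the norms are the $b$-functions, by \eqref{eq:ratio}, and
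$$\gamma_r(\ul d\cdot\ul s+\ul d\cdot\ul m)\big/\gamma_r(\ul d\cdot\ul s)=[s]_r^{\ul d}$$
by Corollary \ref{cor:gamma}. So the two polynomials in the theorem agree on $\N^l$, and hence are equal.
\end{proof}

\begin{remark}\label{rem:same}
Let $\lambda$ be a set of $r_1$ rows, with complement $\lambda'$. Write $x_\lambda$ and $y_{\lambda'}$ for the associated maximal minors, and $|\lambda'|$ for the sum of the elements of $\lambda'$. In the first equation of \eqref{eq:delta}, take for $X$ the matrix whose columns are the unit vectors $e_i$ with $i\in\lambda$. This shows that $x_\lambda$ corresponds to $\varepsilon(-1)^{|\lambda'|}y_{\lambda'}$, where the sign $\varepsilon$ depends only on $r_1$ and $r_2$. The correspondence in \cite{lor} is $x_\lambda\mapsto(-1)^{|\lambda'|}y_{\lambda'}$. It differs from ours by the sign $\varepsilon^k$ on $A_k$, which does not affect $b$-functions.
\end{remark}

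\begin{remark}
Equations \eqref{eq:key} belong to the classical calculus of Cayley's $\Omega$-process. For products of minors, they also follow by iterating the Cayley identity for minors \cite[Theorem 2.1]{css}. An earlier elementary induction for the $b$-function of the determinant is in \cite[Section 3.1]{sasu}. What we have not found in the literature is the derivation of the castling formula from the two equations \eqref{eq:key} by exchanging the order of differentiation.
\end{remark}

\begin{example}
Take $G=\operatorname{SO}_n$ with $n\geq3$, $W=0$, $r_1=1$ and $f=x_1^2+\dots+x_n^2$. Then $d=2$, $b_f(s)=(2s+2)(2s+n)$ and $f'=\det(Y^tY)$, where $Y$ has size $n\times(n-1)$. Theorem \ref{thm:castle} gives
$$b_{f'}(s)=(2s+2)(2s+n)\prod_{i=2}^{n-1}(2s+i)(2s+i+1)=\prod_{i=2}^n(2s+i)^2.$$
This agrees, constant included, with the one-matrix rectangular symmetric Cayley identity in \cite{css}.
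\end{example}

\section{$b$-functions under reflection functors}
\label{sec:quiv}

Let $Q=(Q_0,Q_1)$ be a quiver with no oriented cycles, in which an arrow $a$ goes from $ta$ to $ha$. For $\beta\in\N^{Q_0}$, the space $\Rep(Q,\beta)$ consists of the tuples $M=(M_a)$ of $\beta_{ha}\times\beta_{ta}$ matrices. The group $\prod_y\GL_{\beta_y}$ acts on it by $(gM)_a=g_{ha}M_ag_{ta}^{-1}$. For $\alpha\in\Z^{Q_0}$, a polynomial $f$ has weight $\langle\alpha,\cdot\rangle$ if
$$f(gM)=f(M)\prod_{y\in Q_0}\det(g_y)^{-\sigma_y},\qquad\text{where }\sigma_y=\alpha_y-\sum_{ha=y}\alpha_{ta}.$$

For a sink $x$, let $c_xQ$ be the quiver with the arrows at $x$ reversed. Let $c_x$ also denote the map of $\Z^{Q_0}$ that replaces $\beta_x$ by $\sum_{ha=x}\beta_{ta}-\beta_x$ and keeps the other coordinates. List the vertices as $x_1,\dots,x_N$, so that each $x_j$ is a sink of $c_{x_{j-1}}\cdots c_{x_1}Q$. The Coxeter transformation is $c=c_{x_N}\cdots c_{x_1}$. As observed in \cite{kac}, each reflection is a castling transform. We write $c(\ul f)$ for the result of applying these $N$ transforms to $\ul f$.

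\begin{theorem}\label{thm:quiv}
Let $f_1,\dots,f_l$ be semi-invariants on $\Rep(Q,\beta)$ of weights $\langle\alpha^i,\cdot\rangle$, such that $\ul f$ has multiplicity-free weight. Suppose that $c(\beta)\in\N^{Q_0}$, and put $\ul d_x=(c(\alpha^1)_x,\dots,c(\alpha^l)_x)$. Then
$$b_{\ul f}(\ul s)=b_{c(\ul f)}(\ul s)\prod_{x\in Q_0}\frac{[s]^{\ul d_x}_{\beta_x}}{[s]^{\ul d_x}_{c(\beta)_x}}.$$
\end{theorem}

Here it is understood, as the notation requires, that $\ul d_x\in\N^l$. The proof shows that this is automatic when $\beta_x>0$.

\begin{proof}
We first note that if $P\in A_k$ corresponds to $P'$ and $u\in\GL_n$, then
\begin{equation}\label{eq:equiv}
P(u^{-t}X)\ \text{ corresponds to }\ \det(u)^{-k}P'(uY).
\end{equation}
This holds for $u\in\SL_n$ by the definition of complementary pairs, and for scalar $u$ by homogeneity.

Let $x$ be a sink, and put $r_1=\beta_x$ and $r_2=c_x(\beta)_x$. Let $X$ be the block column formed by the $M_a^t$ with $ha=x$, let $Y$ be the block column formed by the matrices of the reversed arrows, and let $w$ collect the other arrows. Then $R_1=\Rep(Q,\beta)$ and $R_2=\Rep(c_xQ,c_x(\beta))$, for $G=\prod_{y\neq x}\GL_{\beta_y}$ and $\pi(g)=\bigoplus_{ha=x}g_{ta}$.

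A polynomial $f$ of weight $\langle\alpha,\cdot\rangle$ lies in $A_d\otimes\C[W]$, where $d=-\sigma_x=c_x(\alpha)_x$. In particular, $d\geq0$ if $f\neq0$ and $\beta_x>0$. Let $n_y$ be the number of arrows from $y$ to $x$. By \eqref{eq:equiv}, the weight of $f'$ is given by $\sigma'_x=d$ and $\sigma'_y=\sigma_y-n_yd$ for $y\neq x$. This is the weight $\langle c_x(\alpha),\cdot\rangle$ of $c_xQ$. The argument is reversible, so the correspondence is a bijection of weight spaces and preserves multiplicity-freeness.

Theorem \ref{thm:multi} therefore applies to each of the $N$ reflections in turn. The coordinate at a vertex $x$ changes only in the reflection at $x$. In that step we thus have $r_1=\beta_x$, $r_2=c(\beta)_x$ and $\ul d=\ul d_x$. The product of the $N$ resulting equations is the stated formula.
\end{proof}

\end{document}
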